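\documentclass[preprint,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{\big[#1\big]^{+}_{-}}
\newcommand{\pf}[1]{\medskip\noindent{\em #1.}}
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf THE PHASE DIAGRAM OF AN ISING INTERFACE DRAGGED BY A MOVING FIELD}
\vskip 1cm
{\bf Abstract}
\end{center}

\noindent
Simulations in two and three dimensions have suggested that an Ising
interface, dragged by the straight edge of a magnetic field, passes through
commensurate-incommensurate transitions as the velocity is raised. We
determine the zero temperature phase diagram rigorously, in every dimension.
At fixed orientation, local steady state averages are infinitely
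differentiable in the velocity all the way to detachment. There is
nevertheless a dense set of transitions. They lie exactly at the commensurate
orientations, and each is present at every velocity below detachment. On the
square lattice the mean lag of the interface has a transition of order exactly
$n+1$ at the density $\rho=m/n$. The ripples also survive throughout the stuck
phase, and on the square lattice they vanish continuously at detachment. The
reported threshold $v\simeq1/m$ is a crossover of the lock-in strength from
$m^{-2}$ to $m^{-4}$, whose low velocity form we obtain explicitly.
\eject

\section{Introduction}

Two competing periods tend to lock at rational ratios. In equilibrium, the
resulting commensurate-incommensurate (C-I) transitions are well understood
through the Frenkel-Kontorova model and its relatives\cite{Bak,Aubry}. Much
less is known when the competition is set up by an external drive.

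Chaudhuri, Sreeram and Sengupta\cite{prl,CSS} introduced a simple driven
example. An Ising interface on the square lattice is pulled by a field which
changes sign across a straight edge, of slope $1/\rho$ and velocity $v$. Their
simulations show that the interface sticks to the edge for
$v<v_\infty=1-\rho$, and that its most probable local slope forms a devil's
staircase. They report that the step at $m/n$ disappears for $v>1/m$, and
interpret this as a C-I transition from a rippled to a disordered stuck phase.
The location of the transition depends on the diagnostic. In
Ref.~\cite{physica} the structure factor placed it at detachment for
$\rho<1/2$, while a Lindemann ratio placed it earlier. Sahai and
Sengupta\cite{SS} reported a similar sequence of transitions on the cubic
lattice, and left the full three dimensional phase diagram as an open problem.
The analytic calculations of the dynamics in these papers neglect either the
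fluctuations or the interactions. To our knowledge, it has not been
established where the steady state is singular.

In this paper we answer this question. We show that $(1)$ in every dimension,
raising the velocity produces no transition of any finite order before
detachment; $(2)$ changing the orientation produces a transition at every
commensurate orientation and nowhere else, and on the square lattice its order
in the mean lag is exactly $n+1$ at $\rho=m/n$; and $(3)$ the ripples persist
for all $v<v_\infty$, and on the square lattice they vanish as
$v\uparrow v_\infty$. The phase boundaries inside the stuck region therefore
run parallel to the velocity axis, and none of them ends before detachment.

Singularities at all rationals are known for a single discrete time random
walker near a moving obstacle, whose survival probability is discontinuous at
rational velocities\cite{BGL}. Our singularities in the lag are collective.
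They come from rare events in which a whole strip of spins, joining two sites
that the edge reaches together, flips almost at once. We find them by combining
the duality of Harris\cite{Harris} with a commutator expansion in the spirit of
Lieb and Robinson\cite{LR}. Detachment itself is a nonequilibrium wetting
transition\cite{wet}, and we do not study its exponents.

In section II we define the model and state the results. In section III we
construct the steady state from a dual process and prove smoothness in the
velocity. Sections III-A, B and C treat the commensurate orientations, the
ripples, and their loss at detachment. We conclude in section IV.

\section{THE MODEL AND ITS PHASE DIAGRAM}

We label the spins by cells $c\in\mathbb Z^d$, $d\ge2$, ordered coordinatewise.
A cell is filled, $\eta(c)=1$, if its spin is up, and empty, $\eta(c)=0$,
otherwise. We identify $\eta$ with the set of filled cells. A monotone
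interface is a {\em down-set}: if $c\in\eta$ and $c'\le c$, then $c'\in\eta$.
The edge of the field reaches $c$ at the time
\begin{equation}
T_c={\bf a}\cdot c,\qquad a_1,\dots,a_d>0 .
\end{equation}
The direction of ${\bf a}$ is the orientation of the edge. We write $b=a_d$, so
that $v=1/b$ is its velocity along the last axis. The {\em depth} of $c$ at
time $t$ is $t-T_c$, and $c$ is {\em released} if its depth is positive.

At zero temperature the interface moves by corner flips. Ref.~\cite{CSS}
contains two slightly different versions of this dynamics, and we treat both.
Each of the following flips occurs at rate one, provided that the result is a
down-set.

{\em Spin rule} (any $d$). The cell $c$ may be filled if $t>T_c$, and emptied
if $t<T_c$. Each corner spin thus follows the field at its own site.

{\em Particle rule} ($d=2$). The cell $c$ may be filled if $t>T_c$, and emptied
if $t<T_c+b$.

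For $d=2$, define hard core particles $y_i<y_{i+1}$ by $\eta(c)=1$ if and only
if $y_{-c_1}>c_2-c_1$, and put
\begin{equation}
{\bf a}=\Big(\frac{1-\rho}{\rho v},\,\frac1v\Big),\qquad
u_i(t)=\frac i\rho+vt,\qquad 0<\rho<1 .
\end{equation}
Under the particle rule, particle $i$ tries to hop right if $y_i<u_i$ and left
if $y_i>u_i$. This is the exclusion process simulated in Ref.~\cite{CSS}, with
full bias and a sharp edge, on the infinite line.

To locate detachment we use last passage percolation. Give the cells
independent exponential weights $\omega_c$ of mean one. Let $G(x,x')$ be the
largest total weight of an increasing lattice path from $x$ to $x'$. We need
three known facts. Throughout, $C$ and $\gamma$ denote positive constants, and
$|x|=\sum_i|x_i|$.

(L1) The almost sure limit $g(x)=\lim N^{-1}G(0,\lfloor Nx\rfloor)$ is
deterministic, finite, homogeneous and continuous on $x\ge0$\cite{Martin}. By
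superadditivity, $\av{G(0,x)}\le g(x)+1$.

(L2) $\Pr\{G(0,x)\ge\av{G(0,x)}+s\}\le\exp[-\gamma\min(s,s^2/(1+|x|))]$ for
$s>0$. This is the concentration inequality for exponential
variables\cite{BL}, applied to a function whose partial derivatives are at most
one and have squared sum $1+|x|$.

(L3) For $d=2$, $g(x)=(\sqrt{x_1}+\sqrt{x_2})^2$\cite{Rost}. If $x_1,x_2>0$,
then $N^{-1/3}[G(0,\lfloor Nx\rfloor)-Ng(x)]$ converges in law to a positive
multiple of a Tracy-Widom variable\cite{Joh}.

At fixed orientation, let $v_\infty$ be the supremum of the velocities for
which
\begin{equation}
{\bf a}\cdot x>g(x)\quad\mbox{for all nonzero } x\ge0 .
\label{stuck}
\end{equation}
For $d=2$ this reads $1/a_1+1/a_2<1$, by the Cauchy-Schwarz inequality. Hence
$v_\infty=1-\rho$, the value found in Ref.~\cite{CSS}.

A function $f(\eta)$ is {\em local} if it depends on finitely many cells. Let
$f_0$ and $f_1$ be its values on the empty and the full lattice. Its integrated
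steady state average is
\begin{equation}
\bar f=\int_{-\infty}^{\infty}
\big[\av{f(\eta_t)}-f_0\,\theta(-t)-f_1\,\theta(t)\big]\,dt ,
\label{fbar}
\end{equation}
where $\theta$ is the step function. If $f$ indicates a local pattern of the
interface, $v\bar f$ is the time averaged density of that pattern per column.
The choice $f=1-\eta(0)$ gives the {\em mean lag} $\ell$, the mean time for
which a released cell is empty.

\begin{theorem}
Under either rule, start the interface at time $t_0$ within a fixed distance of
the edge, and let $t_0\to-\infty$. If $v<v_\infty$, the process converges to a
steady state with $\ell<\infty$, independent of the initial interface. For
every fixed orientation, local $f$ and edge position $s$, both
$\av{f(\eta_{s/v})}$ and $\bar f$ are infinitely differentiable in $v$ on
$(0,v_\infty)$. If $v>v_\infty$, or if $d=2$ and $v=v_\infty$, the limit is the
empty lattice, so the interface detaches.
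\end{theorem}

A {\em resonance} is a nonzero $z\in\mathbb Z^d$ with ${\bf a}\cdot z=0$. An
orientation is {\em commensurate} if it has a resonance. For $d=2$ this means
$\rho=m/n$, always taken in lowest terms. The resonances are then the multiples
of $z=(m,m-n)$. At fixed $v$ we measure the misfit from $m/n$ by
\begin{equation}
\delta=T_z=\frac1v\Big(\frac m\rho-n\Big).
\end{equation}
We write $\jump{\cdot}$ for the limit at $\delta=0+$ minus the limit at
$\delta=0-$.

\begin{theorem}
Let $0<v<v_\infty$.

(a) Under either rule, at an incommensurate orientation, for every local $f$
and every $k$ the function $\bar f$ is $C^k$ in a neighbourhood of ${\bf a}$.

(b) Under the spin rule in $d=2$, the mean lag is $C^n$ in $\rho$ near $m/n$,
and its next derivative has a finite nonzero jump:
\begin{equation}
(-1)^{n-m}\jump{\partial_\delta^{\,n+1}\ell}>0 .
\end{equation}

(c) Under the spin rule in any $d$, at every commensurate orientation a third
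derivative of some $\bar f$ has a nonzero jump. For $d=2$ and $n\ge4$, under
either rule, this holds for the time average of $\av{|y_{i+m}-y_i-n|}$, which
counts discommensurations.
\end{theorem}

We turn to the ripples. Consider a column parallel to the last axis in which
the edge is at height $u$. The mean height of the interface there has the form
$u+h(u)$, with $h$ of period one. For $d=2$ this says
$\av{y_i(t)}=u_i(t)+h(u_i(t))$. Thus $h$ plays the role of Aubry's hull
function\cite{Aubry}, and its Fourier coefficients $\hat h_k$ are the ripple
amplitudes. For irrational $\rho$ the spatial average of $h(u_i(t))$ is
constant in time. For $\rho=m/n$ it equals
$\sum_l\hat h_{lm}e^{2\pi{\rm i}lmvt}$, and the interface advances in jerks. We
measure the lock-in by the variance of this average over time,
\begin{equation}
D_m=2\sum_{l\ge1}|\hat h_{lm}|^2 .
\label{Dm}
\end{equation}

\begin{theorem}
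(a) Under either rule, for every orientation and $0<v<v_\infty$, there is a
$\kappa>0$ such that
\begin{equation}
\hat h_k=-\frac{\kappa+o(1)}{4\pi^2k^2v}\qquad(k\to\infty).
\label{tail}
\end{equation}
In particular, for $d=2$, $D_m>0$ at every $\rho=m/n$ throughout the stuck
phase.

(b) Under the spin rule in $d=2$, $\kappa\to1$ as $v\to0$, and for all $m/n$
and $v<v_\infty$,
\begin{equation}
(2\kappa-1)_+^2\le\frac{12m^2D_m}{\Phi(mv)}\le1,\qquad
\Phi(x)=1+12x^2-6x\coth\frac1{2x}.
\label{cross}
\end{equation}

(c) Under either rule in $d=2$, $\|h'\|_\infty\to0$ as $v\uparrow v_\infty$ at
fixed $\rho$. Hence all ripple amplitudes with $k\ne0$, and $D_m$, tend to
zero.
\end{theorem}

\section{FLUCTUATIONS: THE DUAL PROCESS}

An interface started within a fixed distance of the edge has, after a bounded
time, no filled unreleased cell. This property then persists. From then on we
generate the dynamics by independent rate one Poisson processes of marks, of
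types $A$ and $B$, at each cell. A mark at time $t$ is {\em active}, and
performs its update, as follows:
\begin{eqnarray}
A_c:&&\eta(c)\leftarrow\textstyle\prod_i\eta(c-e_i)\qquad\mbox{if } t>T_c,
\nonumber\\
B_c:&&\eta(c)\leftarrow\eta(c+e_1)\qquad\quad\ \mbox{if } t<T_c+b .
\label{AB}
\end{eqnarray}
Here $e_i$ are the unit vectors, and $B$ marks occur only under the particle
rule. Emptying $c$ also requires that $c+e_2$ be empty. This is automatic,
because $c+e_2$ is unreleased until $T_c+b$.

Both updates are products of occupation numbers, so they can be traced
backwards\cite{Harris}. A {\em path} from $(c,t)$ runs backwards in time and
waits at its cell until it meets an active mark. At an $A$ mark it steps by any
one of the vectors $-e_i$. At a $B$ mark it steps by $e_1$. It is {\em caught},
and stops, if its depth reaches zero or less. The cell $c$ is empty at time $t$
exactly when some path is caught, or some path ends on an initially empty cell.
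We define the steady state by
\begin{equation}
\eta_t(c)=0\quad\Longleftrightarrow\quad
\mbox{some path from $(c,t)$ is caught.}
\label{steady}
\end{equation}
Its law is invariant under $(c,t)\to(c+x,t+T_x)$ for all $x\in\mathbb Z^d$.

Let $\Theta$ be the backward time until the first catch among the paths from
$(0,t)$, with $\Theta=\infty$ if there is none. All constants below are uniform
on compact subsets of the open region (\ref{stuck}).

\begin{lemma}
If $v<v_\infty$, then for all $t$ and all $u\ge0$,
\begin{equation}
\Pr\{\eta_t(0)=0\}\le Ce^{-\gamma t},\qquad
\Pr\{u\le\Theta<\infty\}\le Ce^{-\gamma\sqrt u}.
\label{local}
\end{equation}
Moreover, $\Pr\{\eta_t\supset E\}>0$ for every down-set $E$ generated by
finitely many cells that are released at time $t$.
\end{lemma}

\pf{Proof}
Call a path free if it follows all $A$ marks and ignores the $B$ marks and the
edge. The positions of the free paths from $(0,0)$ generate a down-set. As time
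runs backwards, this set loses each of its maximal cells at rate one. It
therefore contains $x$ after a time $u$ with probability $\Pr\{G(x,0)>u\}$. By
(\ref{stuck}) and (L1), $g(x)\le(1-\epsilon)\,{\bf a}\cdot x$ for some
$\epsilon>0$. We apply (L2) to each of the $O((1+u)^d)$ cells $x\le0$ with
$-T_x\le u+b+1$, and obtain
\begin{equation}
\Pr\{\mbox{after a time $u$ some free path has }-T_x\le u+b+1\}
\le Ce^{-\gamma u}.
\label{free}
\end{equation}

At depths above $b$ a true path is free. It can leave that range only by
drifting to depth exactly $b$. Call such a completed stretch an excursion, and
observe it at the first and the last time in $t-\mathbb N$ that it contains.
Its depth is positive at the first and at most $b+1$ at the last. An excursion
of duration $D\ge2$ therefore produces a translate of the event in
(\ref{free}), with an integer $u\ge D-2$. If $t>b$, a caught path begins with
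an excursion from $(0,t)$ of duration at least $t-b$. Summing (\ref{free}) over
$u$ gives the first bound.

Next suppose that $N\le\Theta<N+1$. The mean number of paths that make $j$
steps within a time $u$ is at most
\begin{equation}
[(d+1)u]^j/j!\,.
\label{cone}
\end{equation}
So, except with probability $Ce^{-\gamma N}$, all paths stay within distance
$CN$ for a time $N+1$. By (\ref{free}) and a union bound, except with
probability $Ce^{-\gamma\sqrt N}$ no excursion in this period lasts longer than
$\sqrt N$. The path that is caught first then has depth at most $b$ at least
once in every interval of length $\sqrt N$.

Define successive stopping times of the backward process as the first moments,
at least $b$ apart, at which some path has depth at most $b$. After each of
them, with probability at least $e^{-2b}$, the cell of that path has no mark
for a time $b$, and the path is caught. On our event at least
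$N/(\sqrt N+b)-2$ such trials fail in a row. This has probability at most
$Ce^{-\gamma\sqrt N}$. Summing over $N$ gives the second bound.

Finally, choose $\epsilon>0$ so that all of $E$ is released at $t-\epsilon$.
The cells of $E$ with $T_c<t-K$ are generated by $O(K^d)$ cells. For large $K$,
the first bound shows that all are filled at $t-\epsilon$ with probability at
least $1/2$. They then stay filled. The remaining cells of $E$ are finite in
number. They are filled at time $t$ if, during $(t-\epsilon,t)$, they receive
$A$ marks in increasing order and no $B$ marks.
\epf

We approximate the steady state by a process $\eta^R$ in the box
$\Lambda_R=[-R,KR]^d$. The box is initially empty. Cells with a coordinate
below $-R$ are frozen filled, and all other outside cells are frozen empty. We
fix $K$ so large that the latter are unreleased up to time $R$. For $t\le R$,
$\eta^R_t(c)=0$ exactly when some path is caught before it meets a frozen
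filled cell. In particular $\eta^R_t\supset\eta_t$.

For a fixed cell $c$, a disagreement requires either a first catch after
backward time $\epsilon R$, or a path with $R/2$ steps within that time. For
small $\epsilon$, Eqs.~(\ref{local}) and (\ref{cone}) give
\begin{equation}
\Pr\{\eta^R_t(c)\ne\eta_t(c)\}\le Ce^{-\gamma\sqrt R}.
\label{box}
\end{equation}
This extends to $t>R$. Indeed, up to the same error $c$ is filled in both
processes at time $R$, and then it stays filled.

Choose times $t_\pm=\pm K'R$ that enclose all release times in and next to the
box. Define $\bar f_R$ by (\ref{fbar}), with $\eta^R$ in place of $\eta$ and
with limits $t_\pm$. Then $|\bar f_R-\bar f|\le Ce^{-\gamma\sqrt R}$. The next
lemma carries derivatives through the limit $R\to\infty$.

\begin{lemma}
On a closed interval or ball, suppose that
$|\psi_R-\psi|\le Ce^{-\gamma\sqrt R}$ and $\|\psi_R\|_{C^{k+1}}\le CR^p$ for
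some $p$. Then $\psi_R\to\psi$ in $C^k$.
\end{lemma}

\pf{Proof}
Apply the interpolation inequality
$\|\chi\|_{C^k}\le C\|\chi\|_{C^0}^{1/(k+1)}\|\chi\|_{C^{k+1}}^{k/(k+1)}$ to
$\chi=\psi_{R+1}-\psi_R$. The resulting bounds are summable.
\epf

\pf{Proof of Theorem 1}
Let $v<v_\infty$. Take a process which, at time $t-u$, has no unreleased cell
filled and all cells of depth at least $K_0$ filled. It can disagree with
(\ref{steady}) at $(0,t)$ only if $\Theta\ge u$. In addition, either
$\Theta<\infty$, or some path has depth below $K_0$ at time $t-u$. In the
second case a catch follows with conditional probability at least $e^{-2K_0}$.
The probability of disagreement is thus at most
$(1+e^{2K_0})\Pr\{u\le\Theta<\infty\}$, which tends to zero. The first bound in
(\ref{local}) gives $\ell<\infty$.

Now fix the orientation and use $s=vt$ as time. The moments at which the rates
switch no longer depend on $v$. So $\av{f(\eta^R_{s/v})}$ is a matrix element
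of a product $\prod_j\exp(s_jL_j/v)$. Here the durations $s_j$ and the Markov
generators $L_j$ are independent of $v$, with $\sum_js_j\le CR$ and
$\|L_j\|\le CR^d$. Each exponential is a contraction in the supremum norm.
Hence the $k$th derivative with respect to $1/v$ is at most
$\|f\|_\infty(CR^{d+1})^k$. Eq.~(\ref{box}) and Lemma 2 show that
$\av{f(\eta_{s/v})}$ is $C^k$ for every $k$. The same argument, after
integration over $|s|\le R$, applies to $\bar f$.

It remains to treat detachment. Under the spin rule, the filling times of the
box process satisfy $t_c=\max(T_c,\max_it_{c-e_i})+\omega_c$, with independent
exponential $\omega_c$. Solving this recursion and letting $R\to\infty$ gives,
for any $v$,
\begin{equation}
F(t):=\Pr\{\eta_t(0)=1\}=\Pr\{W\le t\},\qquad
W=\sup_{x\le0}\,[T_x+G(x,0)] .
\label{W}
\end{equation}
Under the particle rule $F(t)\le\Pr\{W\le t\}$, since the updates are monotone
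and $B$ marks only empty cells. If $v>v_\infty$, then $W=\infty$ by (L1). If
$d=2$ and $v=v_\infty$, then ${\bf a}\cdot x=g(x)$ in an interior direction,
and (L3) gives $\Pr\{W=\infty\}>0$. This is a tail event of the weights, so its
probability is one. In both cases some path is caught almost surely, and the
limit is empty.
\epf

\subsection{Steady state structure at commensurate orientations}

At a commensurate orientation, distant cells are released simultaneously. A
small tilt decides which comes first. We now compute how much this order
matters.

We let $A_c$ and $B_c$ act on functions on $\{0,1\}^{\Lambda_R}$ by composition
with the updates (\ref{AB}). For frozen cells they are the identity. In a
product, the left factor is the earlier update. Let $\sigma$ be a formal
variable with $\sigma^2=0$, and set
\begin{equation}
H(t)=\sigma f+H_0+\sum_c\theta(t-T_c)\,M_c .
\end{equation}
For the spin rule, $H_0=0$ and $M_c=A_c-1$. For the particle rule,
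$H_0=\sum_c(B_c-1)$ and $M_c=A_c-B_{c-e_2}$. Let $U(s,t)$ solve
$\partial_tU=UH(t)$ with $U(s,s)=1$. Let $Z$ be the value of $U(t_-,t_+)1$ on
the empty box. By the Feynman-Kac formula,
\begin{equation}
Z=1+\sigma\int_{t_-}^{t_+}\av{f(\eta^R_t)}\,dt .
\end{equation}
So the coefficient of $\sigma$ in $Z$ is $\bar f_R$ plus a constant.

Write ${\cal C}[\prod_cX_c]$ for $Z$ with an operator $X_c$ inserted at each
time $T_c$. As long as the $T_c$ are distinct, differentiating with respect to
$T_c$ replaces $X_c$ by $H(T_c-)X_c-X_cH(T_c+)$. We therefore define
\begin{equation}
X_c^{(0)}=1,\qquad X_c^{(j+1)}=[H(T_c-),X_c^{(j)}]-X_c^{(j)}M_c .
\label{X}
\end{equation}
Along a line ${\bf a}={\bf a}_0+\delta\,{\bf w}$ this gives
\begin{equation}
\partial_\delta^kZ=k!\sum_{\sum k_c=k}\ \prod_c
\frac{({\bf w}\cdot c)^{k_c}}{k_c!}\ {\cal C}\Big[\prod_cX_c^{(k_c)}\Big].
\label{der}
\end{equation}
Mixed derivatives follow by polarization in ${\bf w}$.

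Call $A_c$, $B_c$ and $\sigma f$ {\em elementary}. Two updates are {\em linked}
if their cells are equal or adjacent. An update is linked to $\sigma f$ if $f$
depends on its cell. Unlinked operators commute. A {\em chain} from $x$ to $x'$
is a sequence of elementary operators, each linked to the next, whose first
member occurs in $M_x$ and whose last member occurs in $M_{x'}$.

By induction on (\ref{X}), $X_c^{(j)}$ is a sum of terms whose number is
bounded independently of $R$. Each term is built from at most $j$ elementary
operators, all connected by links within the term to an operator in $M_c$.
Moreover $\|U(s,t)\|\le CR$, and the sum (\ref{der}) has $O(R^{dk})$ terms.
{\em Every derivative of $Z$ is therefore bounded by a power of $R$} wherever
the $T_c$ are distinct.

\begin{lemma}
Suppose that at ${\bf a}_0$ every chain between distinct cells with equal
release times has at least $r\ge3$ members. Then the derivatives of $Z$ of
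order less than $r$ extend continuously to ${\bf a}_0$. If also
${\bf w}\cdot z\ne0$ for every resonance $z$ of ${\bf a}_0$, then
\begin{equation}
\jump{\partial_\delta^rZ}=-\sum_{(x,x')}\big({\bf w}\cdot(x'-x)\big)^r\,
{\cal C}[K_{xx'}],\qquad K_{xx'}=[M_x,\ad_H^{\,r-2}M_{x'}].
\label{jump}
\end{equation}
The sum is over pairs with $T_x=T_{x'}$ at ${\bf a}_0$ and
${\bf w}\cdot(x'-x)>0$. The operator $K_{xx'}$ is inserted at $T_x$, and
$\ad_HX=[H,X]$ with $H=H(T_x-)$ evaluated at ${\bf a}_0$.
\end{lemma}

\pf{Proof}
Let ${\bf a}\to{\bf a}_0$ with the order of the $T_c$ fixed. The limit of
(\ref{der}) depends on the order of two simultaneous cells $x,x'$ in two ways.
The factors $X_x^{(j)}$ and $X_{x'}^{(j')}$ may be interchanged. Also,
$H(T_x-)$ in (\ref{X}) may or may not contain $M_{x'}$, and likewise with $x$
and $x'$ exchanged. Either change affects only terms that contain a chain from
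$x$ to $x'$. This needs $j+j'\ge r$, which proves the first claim.

For $k=r$, an affected term has $j+j'=r$ and no other insertion. It consists of
one shortest chain, with each member used once. It cannot use a second factor
$M_x$ or $M_{x'}$, or the operator $M$ of a third simultaneous cell, since a
shorter chain would then exist. For $j,j'\ge1$ we may therefore replace
$X_x^{(j)}$ by $-\ad_H^{j-1}M_x$, and similarly at $x'$.

The commutator $[\ad_H^iM_x,\ad_H^{i'}M_{x'}]$ vanishes for $i+i'<r-2$. So the
Jacobi identity gives
\begin{equation}
[\ad_H^{j-1}M_x,\ad_H^{j'-1}M_{x'}]=(-1)^{j-1}K_{xx'} .
\label{Jac}
\end{equation}
This is the value with $x$ first ($\delta>0$) minus the value with $x'$ first.
The end cases fit the same expression. If $j=0$, then $X_{x'}^{(r)}$ gains the
term $-K_{xx'}$ when $x$ is first. If $j=r$, then $X_x^{(r)}$ gains
$-[M_{x'},\ad_H^{r-2}M_x]=(-1)^rK_{xx'}$ when $x'$ is first. Summing
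$(-1)^{j-1}\binom rj({\bf w}\cdot x)^j({\bf w}\cdot x')^{r-j}$ over
$0\le j\le r$ gives (\ref{jump}).
\epf

\pf{Proof of Theorem 2(a)}
A shortest chain uses $\sigma f$ at most once. Hence every chain from $x$ to
$x'$ has at least $|x-x'|-C_f$ members, where $C_f$ depends only on $f$. Around
an incommensurate ${\bf a}_0$, choose a ball in which no resonance has
$|z|\le k+1+C_f$. In this ball $Z$ is analytic off finitely many hyperplanes.
By Lemma 3 it is $C^{k+1}$, with norm bounded by a power of $R$. Lemma 2
completes the proof.
\epf

At a commensurate ${\bf a}_0$, take ${\bf w}$ as in Lemma 3. Choose $\delta_0$
so that no resonance with $|z|\le k+1+C_f$ occurs for $0<|\delta|\le\delta_0$.
The same argument shows that $\bar f_R\to\bar f$ in $C^k$ on $[0,\delta_0]$ and
on $[-\delta_0,0]$ separately. Thus {\em the one-sided derivatives of $\bar f$
exist, and their jumps are the limits of the jumps for $\bar f_R$}. For $d=2$
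we take ${\bf w}=e_1/m$, so that ${\bf w}\cdot z=1$ and $\delta$ is the misfit.

\pf{Proof of Theorem 2(b)}
Take $f=1-\eta(0)$ and write $z=me_1-qe_2$, with $q=n-m$. Since $f$ depends on
one cell, $\sigma f$ does not occur in a shortest chain. Lemma 3 applies with
$r=n+1$, so $\ell$ is $C^n$. Only the pairs $x'=x+z$ contribute to
(\ref{jump}). For these,
\begin{equation}
K_{xx'}=\sum_\pi K_\pi,\qquad
K_\pi=[A_{c_0},[A_{c_1},\cdots,[A_{c_{n-1}},A_{c_n}]\cdots]] .
\end{equation}
Here $\pi=(c_0,\dots,c_n)$ runs over the shortest lattice paths from $x$ to
$x'$ whose interior cells are released before $\tau=T_x$. We call these
{\em strips}.

Only consecutive cells of a strip are adjacent. So $K_\pi$ is a sum of $2^n$
products, one for each way of choosing, on every bond $(c_{j-1},c_j)$, which
cell is updated first. Each bond on which $c_j$ is first contributes a factor
$-1$. We claim that for down-sets $\eta$ and ${\cal D}$, the function
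$\chi_{\cal D}(\eta)={\bf 1}\{\eta\supset{\cal D}\}$ satisfies
\begin{equation}
(K_\pi\chi_{\cal D})(\eta)=(-1)^q\,{\bf 1}\{{\cal D}\setminus\eta=\pi\}.
\label{strip}
\end{equation}

Indeed, the updated configuration contains ${\cal D}$ exactly when two
conditions hold. First, ${\cal D}\setminus\eta\subset\pi$. Second, on every
bond with both cells in ${\cal D}\setminus\eta$, the lower cell is updated
first. If some cell of $\pi$ is not in ${\cal D}\setminus\eta$, the choice on a
bond at that cell is irrelevant, and the terms cancel in pairs. If
${\cal D}\setminus\eta=\pi$, exactly one term survives. It has $c_j$ first on
the $q$ downward steps only. This proves (\ref{strip}).

Let ${\cal D}_{t,\tau}$ be the down-set generated by the positions at time
$\tau$ of the backward paths from $(0,t)$. Paths that are caught, or that meet
a frozen cell, remain where they stopped. This set is independent of
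$\eta^R_\tau$. At $\sigma=0$, duality gives
$U(\tau,t)f=1-\av{\chi_{{\cal D}_{t,\tau}}}$ on down-sets. Times $t<\tau$ do
not contribute to ${\cal C}[K_\pi]$, because $K_\pi1=0$. Combining
(\ref{jump}) and (\ref{strip}), we obtain
\begin{equation}
\jump{\partial_\delta^{\,n+1}\ell}=(-1)^q\lim_{R\to\infty}\sum_x\sum_\pi
\int_{T_x}^{t_+}\Pr\{{\cal D}_{t,T_x}\setminus\eta^R_{T_x}=\pi\}\,dt .
\label{main}
\end{equation}

No term of the sum is negative, so it suffices to bound one of them from below,
uniformly in $R$. Take $x=-me_1$ and $x'=-qe_2$, so that $\tau<0$. Let $\pi$ be
the L-shaped strip with corner $x^*=x+x'$. Let $E$ be the set of cells $c\le0$
with $T_c<\tau$ that do not satisfy $c\ge x^*$. Both $E$ and $E\cup\pi$ are
down-sets, and only finitely many cells $c\le0$ lie outside $E$.

Require that the cells $c\le0$ outside $E\cup\pi$ receive marks in increasing
order during $(0,1)$. Require also that $x$ and $x'$ receive no mark during
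$(\tau,2)$. Then $\pi\subset{\cal D}_{t,\tau}\subset E\cup\pi$ for
$1\le t\le2$. Next, require that $\eta_\tau\supset E$, and that $x^*$ receive
no mark during $(T_{x^*},\tau)$. Then $\eta^R_\tau$ contains $E$ and is
disjoint from $\pi$. Together these give
${\cal D}_{t,\tau}\setminus\eta^R_\tau=\pi$.

The event $\eta_\tau\supset E$ depends only on marks in $E$, so the four
requirements involve disjoint sets of marks. Each has a positive probability
independent of $R$, the third by Lemma 1. Hence the limit in (\ref{main}) is
positive.
\epf

\pf{Proof of Theorem 2(c)}
Consider the spin rule, and suppose first that $a_i=a_j$ for some $i\ne j$. The
shortest resonances then have the form $e_i-e_j$. The preceding proof applies
with $r=3$ and $m=q=1$. Every pair in (\ref{jump}) carries a positive factor
$({\bf w}\cdot(x'-x))^3$, so all terms again have one sign. The same L-shaped
strip, now in the $(e_i,e_j)$ plane, shows that $\partial_\delta^3\ell$ jumps.

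There remain the spin rule with distinct $a_i$, and the particle rule with
$n\ge4$. In both cases, for distinct simultaneous $x$ and $x'$, the cells
updated by $M_x$ and by $M_{x'}$ are at distance at least $3$. Fix a resonance
$z$, equal to $(m,m-n)$ if $d=2$, and normalize ${\bf w}\cdot z=1$. Take
\begin{equation}
f={\bf 1}\{\eta(0)\ne\eta(z)\}.
\end{equation}
For $d=2$, summing the translates of $f$ along a column gives
$|y_{i+m}-y_i-n|$. The time average of its mean is therefore $v\bar f$.

Lemma 3 applies with $r=3$, and every chain with three members has $\sigma f$
in the middle. The contributing pairs are $(0,z)$ and, for the particle rule,
$(e_2,z+e_2)$. For each of them $K_{xx'}=[M_x,[\sigma f,M_{x'}]]$. This already
contains $\sigma$, so it acts on the constant function, and
$K_{xx'}1=-\sigma M_xM_{x'}f$.

Starting from $\eta(0)=\eta(z)$, the mixed difference of $f$ under flips of
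these two cells is $0-1-1+0=-2$. Hence
\begin{equation}
\jump{\partial_\delta^3\bar f}=-2(J_A+J_B).
\end{equation}
Here $J_A$ is the probability that both $0$ and $z$ can be filled when they are
released at $t=0$. The term $J_B$, present only for the particle rule, is the
probability that both can be emptied just before $t=b$. Lemma 1, applied to the
down-set generated by the cells $-e_i$ and $z-e_i$, gives $J_A>0$.
\epf

\subsection{Dynamics of the ripples}

By the invariance noted after (\ref{steady}), a column in which the edge is at
$u$ has height greater than the integer $y$ with probability $F((u-y)/v)$.
Summing over $y$ shows that the mean height is $u+h(u)$ with $h$ periodic, and
that $1+h'(u)=v^{-1}\sum_yF'((u-y)/v)$. Thus, for $k\ne0$,
\begin{equation}
\hat h_k=\frac1{2\pi{\rm i}k}\int_0^\infty e^{-2\pi{\rm i}kvt}F'(t)\,dt .
\label{hk}
\end{equation}

\pf{Proof of Theorem 3(a)}
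Let $\alpha(t)$ be the probability that the cell $0$ is empty and all the cells
$-e_i$ are filled. For the particle rule, let $\beta(t)$ be the probability
that $0$ is filled and $e_1$ is empty. For the spin rule put $\beta=0$. The
master equation is
\begin{equation}
F'(t)=\alpha(t)-\theta(b-t)\,\beta(t)\qquad(t>0).
\end{equation}
The functions $\alpha$ and $\beta$ are Lipschitz. They and their derivatives
are bounded by a constant times the probability that some cell near the origin
is empty. By Lemma 1 they decay exponentially.

We integrate (\ref{hk}) by parts. The jumps of $F'$ at $t=0$ and $t=b$ enter
with the same phase, because $vb=1$. The remaining integral tends to zero by
the Riemann-Lebesgue lemma. This gives (\ref{tail}) with
\begin{equation}
\kappa=\alpha(0)+\beta(b).
\end{equation}
By Lemma 1, $\alpha(0)>0$. So $\hat h_k\ne0$ for all large $k$, and (\ref{Dm})
is positive.
\epf

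\pf{Proof of Theorem 3(b)}
In (\ref{W}) we have $W=\omega_0+V$, where $V\ge0$ is independent of
$\omega_0$. Hence $\kappa=F'(0+)=\Pr\{V=0\}$. Let $W_0<\infty$ be the value of
$W$ at a fixed $v_0<v_\infty$, with the same weights and orientation. For
$v<v_0$ we have $T_x+G(x,0)\le W_0+(1-v/v_0)T_x$. Once $v$ is small, this is
negative for all $x\le0$ other than $0$. So $\kappa\to1$.

By (\ref{hk}),
\begin{equation}
|\hat h_k|^2=\frac{|\av{e^{-2\pi{\rm i}kvV}}|^2}
{4\pi^2k^2\,(1+4\pi^2k^2v^2)} .
\end{equation}
The numerator lies between $(2\kappa-1)_+^2$ and $1$. The partial fraction
expansion of $\coth$ gives
$\sum_{l\ge1}l^{-2}(1+4\pi^2l^2x^2)^{-1}=\pi^2\Phi(x)/6$. Inserting this in
(\ref{Dm}) proves (\ref{cross}).
\epf

We have $\Phi(0+)=1$ and $\Phi(x)\sim1/(60x^2)$ for large $x$. At low velocity,
therefore,
\begin{equation}
D_m\simeq\frac1{12m^2}\quad(mv\ll1),\qquad
D_m\simeq\frac1{720\,m^4v^2}\quad(mv\gg1).
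\end{equation}
The first value is the amount by which the ground state energy of
Ref.~\cite{CSS} at $\rho=m/n$ lies below its irrational value $1/12$. The
scaling variable $mv$ is the one identified there. The lock-in weakens on the
scale $v\sim1/m$, but it does not vanish.

\subsection{The C-I transition at detachment}

Near $v_\infty$ the interface rarely touches the edge. We show that it then
forgets the phase of the drive. The argument adapts the entropy method by which
Mountford\cite{Mount} and Ram\'{\i}rez and Varadhan\cite{RV} excluded time
periodic states of one dimensional particle systems.

\pf{Proof of Theorem 3(c)}
Give each particle a rate one clock. In the free process, a particle hops right
at each ring if the target site is vacant. Both of our rules act in this way on
particles behind the edge. Let ${\cal E}$ be the event $y_1-y_0>1$, and fix
$\Delta_0$. We first show that, in the free process, the probabilities of
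${\cal E}$ at times $N$ and $N+\Delta$ differ by $o(1)$ as $N\to\infty$. The
bound is uniform in the initial configuration and in $0\le\Delta\le\Delta_0$.

For $K\ge1$ put
\begin{equation}
\phi(u)=\frac{\Delta}{(K+u)\log(1+N/K)},\qquad\int_0^N\phi(u)\,du=\Delta .
\end{equation}
Running the clocks at rate one until $N+\Delta$ is equivalent to running them
at rate $1+\phi(N-t)$ until $N$. For large $N$ we have $\phi\le1$.

Trace the dependence of ${\cal E}$ backwards from time $N$. The largest label
involved increases by one only when that particle's clock rings, which happens
at rate at most $2$. So ${\cal E}$ is determined by the rings of the particles
$0\le i\le K+3u$ at the times $N-u$, except with a probability that tends to
zero as $K\to\infty$. In this wedge the relative entropy of the two clock
processes is at most
\begin{equation}
\int_0^N(K+1+3u)\,\phi(u)^2\,du\le\frac{3\Delta^2}{\log(1+N/K)} .
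\end{equation}
Pinsker's inequality, with $N\to\infty$ and then $K\to\infty$, proves the
claim.

Now let $v\uparrow v_\infty$. The variable $W$ in (\ref{W}) increases to its
value at $v_\infty$, which is infinite. Hence $F(t)\to0$ for every $t$, and
$u_i(t)-y_i(t)\to\infty$ in probability, uniformly in $i$ and $t$. For fixed
$N$ and $I$, the particles $0,\dots,I$ therefore stay behind the edge during
$[t-N,t+\Delta_0]$ with probability tending to one. For large $I$, particles
beyond $I$ are unlikely to affect ${\cal E}$ in this period. We may thus
compare with the free process started from the configuration at time $t-N$.

Take $\Delta_0=2/v_\infty$. It follows that the oscillation of
$\Pr\{{\cal E}\mbox{ at time }t\}$ over one period $1/v$ tends to zero. On the
other hand, uniformly for almost every $t$,
\begin{equation}
v\,[1+h'(vt)]=\frac{d}{dt}\av{y_0(t)}
=\Pr\{{\cal E}\mbox{ at time }t\}+o(1).
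\end{equation}
So the oscillation of $h'$ tends to zero. Since $h'$ has mean zero,
$\|h'\|_\infty\to0$.
\epf

\section{CONCLUSION}

We have located all the transitions of finite order in the integrated local
averages of a stuck, zero temperature Ising interface. In every dimension they
lie exactly at the commensurate orientations, and they extend over the whole
range $0<v<v_\infty$. For $d=3$ this gives the phase diagram asked for in
Ref.~\cite{SS}, with $v_\infty$ expressed through the shape function $g$. On
the square lattice the mean lag alone detects every rational density, through a
transition of order $n+1$ with jump (\ref{main}). It is therefore analytic on
no interval of densities. The ripples there are lost exactly at detachment.

These results do not conflict with the numerical data of
Refs.~\cite{prl,CSS,SS}, but they change their interpretation. The most
probable slope used there selects the largest entry of a histogram, and it can
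jump when two smooth entries cross. By Theorem 1, the probability of every
local pattern is infinitely differentiable in the velocity across such a jump.

Several questions remain open. We have proved smoothness in $v$, not
analyticity, so essential singularities are not excluded. For the particle rule
we have not determined the order of the transitions in the lag, and Theorem
2(c) leaves out $\rho=1/3$, $1/2$ and $2/3$. Finally, thermal back flips away
from the edge destroy the product form (\ref{AB}), so positive temperature
would need a different proof of Lemma 1.

\end{document}
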